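\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\title{A short proof of the good reduction theorem\\ for the Brauer--Manin set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\def\qed{{\hfill$\square$}}
\def\g{{\mathfrak g}}
\def\sO{{\mathcal O}}
\def\X{{\mathcal X}}
\def\lra{\longrightarrow}
\def\ov{\overline}
\def\H{{\rm H}}
\def\NS{{\rm NS}}
\def\Gal{{\rm Gal}}
\def\Spec{{\rm Spec}}
\def\Pic{{\rm Pic}}
\def\Br{{\rm Br}}
\def\inv{{\rm inv}}
\def\nr{{\rm nr}}
\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider a smooth proper variety over a number field whose geometric
Picard group has no torsion and whose transcendental Brauer group has finite
order $d$. Colliot-Th\'el\`ene and Skorobogatov proved that the primes of good
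reduction not dividing $d$ play no part in the Brauer--Manin obstruction.
We give a short proof, in which a single argument handles both algebraic and
transcendental classes. It uses neither residues nor purity theorems.
\end{abstract}

\noindent\centerline{AMS Subject Classification: 14F22, 14G05, 11G35, 11G25}

\section*{Introduction}

Background on the Brauer group can be found in \cite{G68}, and on the
Brauer--Manin obstruction in \cite[\S 8.2]{P}.

Our notation is as follows. The Brauer group of a scheme $Y$ is
$\Br(Y)=\H^2(Y,\G_m)$. For a variety $X$ over a field $k$ of characteristic zero,
with algebraic closure $\ov k$ and absolute Galois group $\Gamma$, put
$\ov X=X\times_k\ov k$. The image of $\Br(k)$ in $\Br(X)$ is denoted by
$\Br_0(X)$. The classes that vanish on $\ov X$ are called {\it algebraic}.
They form a subgroup $\Br_1(X)$, and $\Br(X)/\Br_1(X)$ is the
{\it transcendental} Brauer group.

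Suppose that $k$ is a number field. We write $k_v$ for its completions,
$\sO_v$ for the valuation ring of a non-archimedean $k_v$, and $\sO_S$ for the
ring of $S$-integers, where $S$ is a finite set of places which includes the
archimedean ones. When $X$ is proper, its space of adelic points is
$X(\A_k)=\prod_v X(k_v)$. The Brauer--Manin set $X(\A_k)^\Br$ consists of the
points $(N_v)$ with $\sum_v\inv_v\, A(N_v)=0$ for all $A\in\Br(X)$.

This note concerns a question of Swinnerton-Dyer \cite[Question 1]{CTS}.

\bigskip

\noindent{\bf Question}. Suppose that $X$ has a smooth proper model over $\sO_S$
with geometrically integral fibres, and that $\Pic(\ov X)$ is free of finite rank.
Is $X(\A_k)^\Br$ the inverse image of an open and closed subset of
$\prod_{v\in S}X(k_v)$?

\bigskip

The answer is negative in general \cite{BN,Pag}. Colliot-Th\'el\`ene and
Skorobogatov showed in \cite[Thm.~3.1]{CTS} that it is positive if the
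transcendental Brauer group is finite of order invertible in $\sO_S$.
We reprove their result as Theorem \ref{main}.

The problem is local: at a place of good reduction above a prime $p$, one wants
to extend a Brauer class to the model after modifying it by a constant.
In \cite{CTS} this takes three separate arguments. Classes split by an
unramified extension are treated by comparing two spectral sequences
(Lemma 2.2 there; see also \cite{B07}). Algebraic classes are reduced to these
by means of the Galois cohomology of rational functions and divisors (Prop.~2.3).
Classes of order prime to $p$ are treated using Kato's complex, Zariski--Nagata
purity and Gabber's absolute purity (Prop.~2.4). Bright \cite{B15} replaced Kato's
complex by the Gysin sequence, which still rests on absolute purity.

The work closest to ours is that of Lazda and Skorobogatov \cite[Prop.~2.1]{LS}.
For a variety with a rational point over a local function field, they extend
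classes by comparing $\H^2$ with coefficients in $\mu_{\ell^r}$ on the model and
on its generic fibre. For $\ell\neq p$ their argument also works over $p$-adic
fields, and can replace the third argument above. Related uses of base change
occur in \cite[Prop.~2.4]{Q} and in a footnote to \cite[\S 1.1]{ANP}.
For $\ell=p$, however, \cite[Prop.~2.1]{LS} needs hypotheses on the flat higher
direct images of $\mu_p$, and its conclusion can fail over $p$-adic fields, even
for K3 surfaces \cite[Thm.~C]{BN}. So it leaves the first two arguments in place.

We follow \cite{LS} in using coefficients $\mu_n$, and observe that the first two
arguments can then be dropped as well. There is no need to compare whole
cohomology groups. It suffices to lift one invariant geometric class to an
invariant class on the model over the maximal unramified extension. Such a lift
descends automatically, for every $n$, since a finite field has cohomological
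dimension $1$. If $n$ is prime to $p$, base change provides the lift. If the
Brauer class is algebraic, a line bundle provides it. This is
Proposition \ref{local}. The facts about Picard groups in Lemma \ref{comp} (ii)
and the finiteness argument ending the proof of Theorem \ref{main} already appear
in \cite{CTS}. We include their proofs, and use no result of \cite{CTS} or
\cite{LS}.

\section{Preliminaries}

We write $M[n]$ and $M/n$ for the kernel and the cokernel of multiplication by
$n$ on an abelian group $M$.

Cohomology of schemes is taken in the fppf topology. For $\G_m$, and for $\mu_n$
with $n$ invertible, this is the same as \'etale cohomology
\cite[Thm.~III.3.9]{M}. Our only reason for using the flat topology is that the
Kummer sequence is then exact for every $n\geq 1$. It gives an exact sequence,
functorial in the scheme $Y$:
\begin{equation}
0\lra \Pic(Y)/n\lra \H^2(Y,\mu_n)\lra \Br(Y)[n]\lra 0. \label{kummer}
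\end{equation}

Let $Y'\to Y$ be a Galois \'etale covering of a noetherian scheme, possibly
infinite, with group $\Pi$. For $F=\G_m$ or $\mu_n$ we have the Hochschild--Serre
spectral sequence \cite[III.2.20, III.2.21]{M}
\begin{equation}
E_2^{ij}=\H^i(\Pi,\H^j(Y',F))\Rightarrow \H^{i+j}(Y,F). \label{hs}
\end{equation}
Let $X$ be a proper, geometrically integral variety over a field $k$ of
characteristic zero. For the covering $\ov X\to X$ and $F=\G_m$ we get the usual
exact sequence
\begin{equation}
0\to\Pic(X)\to\Pic(\ov X)^\Gamma\to\Br(k)\to\Br_1(X)\to\H^1(k,\Pic(\ov X)).
\label{low}
\end{equation}
Taking $F=\mu_n$ gives another standard fact.

\begin{lem} \label{ker}
If $\Pic(\ov X)[n]=0$, then every element of $\H^2(X,\mu_n)$ which vanishes on
$\ov X$ comes from $\H^2(k,\mu_n)$.
\end{lem}
{\it Proof} The group $\H^0(\ov X,\G_m)=\ov k^*$ is divisible, so the Kummer
sequence gives $\H^1(\ov X,\mu_n)=\Pic(\ov X)[n]=0$. Thus $E_2^{11}=0$ in
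(\ref{hs}), and the kernel of $\H^2(X,\mu_n)\to E_2^{02}$ is the image of
$E_2^{20}=\H^2(k,\mu_n)$. \qed

\medskip

We shall also need the smooth and proper base change theorem
\cite[Cor.~VI.4.2]{M}: if $f:Y\to T$ is smooth and proper and $n$ is invertible
on $T$, then the \'etale sheaves $R^if_*\mu_n$ are locally constant with finite
stalks.

\section{Extending Brauer classes over a local field}

In this section:

\medskip

$K$ is a $p$-adic field, with valuation ring $R$ and algebraic closure $\ov K$;

$K_\nr$ is the largest unramified extension of $K$ in $\ov K$, with valuation
ring $R_\nr$;

$I$ is the inertia subgroup of $\g=\Gal(\ov K/K)$, and $G=\g/I\cong\hat\Z$;

$\X$ is a smooth proper $R$-scheme with geometrically integral fibres;

$X$, $X_\nr$, $\ov X$, $\X_\nr$ are its base changes to $K$, $K_\nr$, $\ov K$,
$R_\nr$, respectively.

\medskip

\noindent We denote by $\rho$ the pullback along $\ov X\to\X_\nr$. It is
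$\g$-equivariant, where $\g$ acts on $\X_\nr$ through $G$.

\begin{lem} \label{comp}
{\rm (i)} For $n$ prime to $p$, the map
$\rho:\H^2(\X_\nr,\mu_n)\to\H^2(\ov X,\mu_n)$ is bijective.

{\rm (ii)} If $\Pic(\ov X)$ is free of finite rank, then
$\rho:\Pic(\X_\nr)\to\Pic(\ov X)$ is bijective.
\end{lem}
{\it Proof} (i) Let $f:\X_\nr\to\Spec(R_\nr)$ be the structure morphism.
As $R_\nr$ is strictly henselian, the locally constant sheaf $R^2f_*\mu_n$ is
constant, and its group of global sections is $\H^2(\X_\nr,\mu_n)$. This group
therefore maps isomorphically to the stalk at $\Spec(\ov K)$, which is
$\H^2(\ov X,\mu_n)$.

(ii) By (i) and (\ref{kummer}), the group $I$ acts trivially on $\Pic(\ov X)/n$
for all $n$ prime to $p$. Hence it acts trivially on the free group $\Pic(\ov X)$.
By Hensel's lemma $X_\nr$ has a $K_\nr$-point, so $\Br(K_\nr)\to\Br(X_\nr)$ is
injective, and (\ref{low}) gives $\Pic(X_\nr)=\Pic(\ov X)^I=\Pic(\ov X)$.
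Finally, $\Pic(\X_\nr)=\Pic(X_\nr)$, because $\X_\nr$ is regular and the
complement of $X_\nr$ is an integral principal divisor. \qed

\begin{prop} \label{local}
Suppose that $\Pic(\ov X)$ is free of finite rank. Let $A\in\Br(X)$ be a class
whose image in $\Br(\ov X)$ has order prime to $p$. Then $A$ is the sum of a class
coming from $\Br(K)$ and a class coming from $\Br(\X)$. In particular,
$A(N)\in\Br(K)$ is independent of $N\in X(K)$.
\end{prop}
{\it Proof} Since $X$ is regular, $\Br(X)$ is a torsion group
\cite[II, Prop.~1.4]{G68}. The primary components of $A$ are multiples of $A$, so
they satisfy the same hypothesis. We may thus assume that $nA=0$, where $n$ is a
power of a prime $\ell$. By (\ref{kummer}) we can lift $A$ to
$a\in\H^2(X,\mu_n)$. Let $\ov a$ be the restriction of $a$ to $\ov X$, and
consider the commutative square
$$\begin{array}{ccc}
\H^2(\X,\mu_n)&\lra&\H^2(\X_\nr,\mu_n)^G\\
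\downarrow&&\ \ \downarrow{\scriptstyle\rho}\\
\H^2(X,\mu_n)&\lra&\H^2(\ov X,\mu_n)^\g.
\end{array}$$

The class $\ov a$ is in the image of the right hand arrow. If $\ell\neq p$, this
follows from Lemma \ref{comp} (i). If $\ell=p$, then $A$ vanishes on $\ov X$, so by
(\ref{kummer}) we have $\ov a\in(\Pic(\ov X)/n)^\g$. By Lemma \ref{comp} (ii) this
group is the image of the subgroup $(\Pic(\X_\nr)/n)^G$ of $\H^2(\X_\nr,\mu_n)^G$.

The top arrow is surjective. Indeed, $G\cong\hat\Z$ has cohomological dimension
$1$ \cite[II.3.3]{Se} and the groups $\H^j(\X_\nr,\mu_n)$ are killed by $n$.
Thus in the spectral sequence (\ref{hs}) for $\X_\nr\to\X$ we have $E_2^{ij}=0$
for $i\geq 2$, and all differentials vanish.

It follows that some $b\in\H^2(\X,\mu_n)$ restricts to $\ov a$ on $\ov X$.
By Lemma \ref{ker} the difference $a-b|_X$ comes from $\H^2(K,\mu_n)$.
Passing to Brauer groups gives the required decomposition of $A$.

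By properness every $N\in X(K)$ extends to an $R$-point of $\X$, so the value at
$N$ of a class from $\Br(\X)$ comes from $\Br(R)$. This group is zero, as $R$ is
henselian with finite residue field \cite[III.3.11]{M}. Hence $A(N)$ does not
depend on $N$. \qed

\bigskip

\noindent{\bf Remarks}
1. When $\ell\neq p$, the only property of the Picard group used in the proof is
$\Pic(\ov X)[\ell]=0$. By base change this is equivalent to the vanishing of
$\H^1$ with coefficients $\Z/\ell$ on the geometric closed fibre. So we also
recover \cite[Prop.~2.4]{CTS} in full.

2. When $\ell=p$, we never have to determine $\H^2(\X_\nr,\mu_n)$, as the lift is
found in its subgroup $\Pic(\X_\nr)/n$. Lemma \ref{comp} (i) does not extend to
powers of $p$. If it did, the above proof would apply to all of $\Br(X)$,
contradicting the examples of \cite{BN,Pag}.

\section{The Brauer--Manin set over a number field}

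Here is the theorem of Colliot-Th\'el\`ene and Skorobogatov.

\begin{theo} \label{main}
Let $S$ be a finite set of places of a number field $k$, including the archimedean
ones. Let $X$ be the generic fibre of a smooth proper $\sO_S$-scheme $\X$ whose
fibres are geometrically integral. Suppose that

{\rm (i)} $\H^1(X,O_X)=0$;

{\rm (ii)} $\NS(\ov X)$ is torsion-free;

{\rm (iii)} the order $d$ of $\Br(X)/\Br_1(X)$ is finite and is a unit in $\sO_S$.

\noindent Then for some open and closed subset $Z\subset\prod_{v\in S}X(k_v)$
we have
$$X(\A_k)^\Br=Z\times\prod_{v\notin S}X(k_v).$$
\end{theo}
{\it Proof} The Picard scheme of $X$ has tangent space $\H^1(X,O_X)=0$, so it is
\'etale over $k$ (see \cite[\S\S 8.2, 8.4]{BLR}). Hence $\Pic(\ov X)$ equals the
finitely generated group $\NS(\ov X)$, and does not change when $\ov k$ is replaced
by a larger algebraically closed field. By (ii) it is free of finite rank.

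Let $v\notin S$ lie above $p$, and embed $\ov k$ into an algebraic closure of $k_v$.
The image in $\Br(\ov X)$ of any $A\in\Br(X)$ is killed by $d$, which is prime to
$p$ by (iii). Proposition \ref{local}, applied to $\X\times_{\sO_S}\sO_v$, shows
that $A$ is constant on $X(k_v)$.

If $X(\A_k)$ is empty, take $Z=\emptyset$. Otherwise choose $(M_v)\in X(\A_k)$.
For every $A\in\Br(X)$ and every $(N_v)\in X(\A_k)$ we then have
$$\sum_v\inv_v\,A(N_v)=\sum_{v\in S}\inv_v\,A(N_v)+\sum_{v\notin S}\inv_v\,A(M_v).$$
The right hand side is a function $\varphi_A$ of $(N_v)_{v\in S}$ alone. Thus
$X(\A_k)^\Br$ has the stated form, with $Z$ the set of common zeros of the
functions $\varphi_A$.

Each $\varphi_A$ is locally constant, because evaluation of a Brauer class over a
local field is locally constant \cite[Prop.~8.2.9]{P}. By the reciprocity law
$\varphi_A$ depends only on $A$ modulo $\Br_0(X)$. As $\Pic(\ov X)$ is free of
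finite rank, $\H^1(k,\Pic(\ov X))$ is finite, so (\ref{low}) and (iii) show that
$\Br(X)/\Br_0(X)$ is finite. Therefore $Z$ is the set of common zeros of finitely
many locally constant functions, and is open and closed. \qed

\begin{thebibliography}{99}

\bibitem{ANP} E. Ambrosi, R. Newton and M. Pagano. Wild Brauer classes via
prismatic cohomology. arXiv:2509.22025.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud. {\it N\'eron models.}
Springer-Verlag, 1990.

\bibitem{B07} M. Bright. Efficient evaluation of the Brauer--Manin obstruction.
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 142} (2007) 13--23.

\bibitem{B15} M. Bright. Bad reduction of the Brauer--Manin obstruction.
{\it J. London Math. Soc.} {\bf 91} (2015) 643--666.

\bibitem{BN} M. Bright and R. Newton. Evaluating the wild Brauer group.
{\it Invent. Math.} {\bf 234} (2023) 819--891.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov. Good reduction of
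the Brauer--Manin obstruction. {\it Trans. Amer. Math. Soc.} {\bf 365} (2013)
579--590. arXiv:1009.0247.

\bibitem{G68} A. Grothendieck. Le groupe de Brauer I, II, III. In: {\it Dix
expos\'es sur la cohomologie des sch\'emas.} North-Holland, 1968, 46--188.

\bibitem{LS} C.D. Lazda and A.N. Skorobogatov. Dichotomy for the Brauer--Manin
obstruction in characteristic $p$. arXiv:2606.14967.

\bibitem{M} J.S. Milne. {\it \'Etale cohomology.} Princeton University Press, 1980.

\bibitem{Pag} M. Pagano. An example of a Brauer--Manin obstruction to weak
approximation at a prime with good reduction. arXiv:2102.08022.

\bibitem{P} B. Poonen. {\it Rational points on varieties.} Graduate Studies in
Mathematics {\bf 186}, Amer. Math. Soc., 2017.

\bibitem{Q} Y. Qin. On the Brauer groups of fibrations II. arXiv:2103.06910.

\bibitem{Se} J.-P. Serre. {\it Cohomologie galoisienne.} 5th ed., Lecture Notes in
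Math. {\bf 5}, Springer-Verlag, 1994.

\end{thebibliography}

\end{document}
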